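\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,indentfirst}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gone}{\ensuremath{(\mathcal{G}_1)}}
\newcommand{\Gtwo}{\ensuremath{(\mathcal{G}_2)}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Optimal growth conditions for $p$-Laplacian problems\\[2mm]
crossing the principal eigenvalue}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We study nonnegative solutions of the Dirichlet problem for $-\Delta_pu=f(x,u)$, $1<p<\infty$, where $f$ may change sign and crosses the principal eigenvalue between zero and infinity. \'Cwiszewski and Maciejewski found a nontrivial solution for $p\ge2$, smooth domains and $|f|\le C(1+s^{p-1})$. We show that, for a nondecreasing subcritical $\ell$, the bound $|f|\le\ell(s)(1+s)^{p-1}$ guarantees a nontrivial solution on every bounded domain of $\R^N$, $N\ge2$, if and only if
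$$\int^\infty\frac{\dd s}{s\log s\;\ell(s)^{N/p}}=\infty .$$
If the upper bound $f\le C(1+s)^{p-1}$ is kept, then on each bounded domain the lower bound can be relaxed exactly up to the Keller--Osserman threshold. The existence proof uses increasing mountain pass paths lying below a supersolution.
\end{abstract}

\section{Introduction}

We consider the boundary value problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta_pu:=-\mathrm{div}(|\nabla u|^{p-2}\nabla u)=f(x,u)&\mbox{in }\Omega,\\
u\ge0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $1<p<\infty$, $\Omega\subset\R^N$ is a bounded connected open set and $f:\Omega\times[0,\infty)\to\R$ is a Carath\'eodory function. No regularity of $\partial\Omega$ is required. A {\em solution} is a nonnegative $u\in W_0^{1,p}(\Omega)$ with
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\psi=\int_\Omega f(x,u)\psi\qquad\mbox{for all }\psi\in W_0^{1,p}(\Omega).$$

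\'Cwiszewski and Maciejewski \cite[Theorem 1.1]{CM} used a topological degree in cones to obtain a nontrivial solution with no sign or monotonicity condition on $f$. They assume that $p\ge2$, that $\partial\Omega$ is smooth, that $|f(x,s)|\le C(1+s^{p-1})$, and that $f(x,s)/s^{p-1}$ has uniform limits $\rho_0,\rho_\infty\in L^\infty(\Omega)$ at zero and infinity, lying on opposite sides of the principal eigenvalue $\lambda_{1,p}$. Index methods in cones were later applied to systems in \cite{IMP}.

The case $\rho_\infty<\lambda_{1,p}<\rho_0$ is coercive and well understood; see Brezis and Oswald \cite{BO}, D\'iaz and Sa\'a \cite{DS} and Klimsiak \cite{Kl}. In the opposite case one needs an a priori bound. For $p=2$ and smooth domains Brezis and Turner \cite{BT} allow power growth with exponent below $(N+1)/(N-1)$. For the $p$-Laplacian in convex domains see Damascelli and Pardo \cite{DP}. Sign-changing terms $a(x)f(u)$ with regularly varying $f$ were treated by Garc\'ia-Meli\'an, Iturriaga and Ramos Quoirin \cite{GIR}, Chaouai and Tamaazousti \cite{CT}, and Cuesta and Pardo \cite{CP}. These results use the regularity of the boundary or a special structure of $f$. Without such hypotheses the monotonicity trick \cite{Je} gives solutions for almost every value of an added parameter. Our aim is to find the growth under which the crossing alone yields a solution.

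We express the crossing through the primitive $F(x,s):=\int_0^sf(x,t)\dd t$. For an open $\omega\subset\Omega$ and $\rho\in L^\infty(\omega)$ let
$$\lambda(\rho,\omega):=\inf\Big\{\int_\omega\big(|\nabla u|^p-\rho|u|^p\big)\ \Big|\ u\in W_0^{1,p}(\omega),\ \int_\omega|u|^p=1\Big\}.$$
Let $s_*\in\{0,\infty\}$. We say that $f$ is
\begin{itemize}
\item {\em below} the principal eigenvalue at $s_*$ if $pF(x,s)/s^p$ is bounded above for $x\in\Omega$ and $s$ near $s_*$, and $\limsup_{s\to s_*}pF(x,s)/s^p\le\rho(x)$ a.e.\ for some $\rho\in L^\infty(\Omega)$ with $\lambda(\rho,\Omega)>0$;
\item {\em above} it at $s_*$ if, for some open $\omega\subset\Omega$, $pF(x,s)/s^p$ is bounded below for $x\in\omega$ and $s$ near $s_*$, and $\liminf_{s\to s_*}pF(x,s)/s^p\ge\rho(x)$ a.e.\ in $\omega$ for some $\rho\in L^\infty(\omega)$ with $\lambda(\rho,\omega)<0$.
\end{itemize}
The function $f$ {\em crosses the principal eigenvalue} if it is below at one of the points $0,\infty$ and above at the other. A {\em gauge} is a continuous nondecreasing function $[0,\infty)\to[1,\infty)$. It is {\em subcritical} if it is $O(s^{q-p})$ at infinity for some $q\in(p,p^*)$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise.

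\begin{Th}\label{main}
Let $f(x,0)\ge0$ a.e., and let one of the following hold for a.e.\ $x\in\Omega$ and all $s\ge0$:
\begin{itemize}
\item[\Gone] $|f(x,s)|\le\ell(s)(1+s)^{p-1}$, where $\ell$ is a subcritical gauge and
\begin{equation}\label{LL}
\int_e^\infty\frac{\dd s}{s\log s\;\ell(s)^{N/p}}=\infty;
\end{equation}
\item[\Gtwo] $-k(s)(1+s)^{p-1}\le f(x,s)\le C(1+s)^{p-1}$, where $C>0$, $k$ is a gauge and
\begin{equation}\label{KO}
\int_1^\infty\frac{\dd s}{s\,k(s)^{1/p}}=\infty .
\end{equation}
\end{itemize}
If $f$ crosses the principal eigenvalue, then \eqref{P} has a nontrivial bounded solution.
\end{Th}

Neither integral condition can be weakened.

\begin{Th}\label{sharp}
Let $N\ge2$ and $1<p<\infty$.

{\em (i)} Let $\ell$ be a gauge for which \eqref{LL} fails. Then there is a bounded domain $\Omega$ with the following property. For every $\Lambda>\lambda_{1,p}$ there is a continuous $f$, nondecreasing in $s$, such that
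$$0\le f(x,s)\le\ell(s)s^{p-1},\qquad f(x,s)=0\ \mbox{ for }s\le1,\qquad\lim_{s\to\infty}\frac{f(x,s)}{s^{p-1}}=\Lambda$$
locally uniformly in $\Omega$, and \eqref{P} has only the zero solution.

{\em (ii)} Let $k$ be a gauge for which \eqref{KO} fails, and let $\Omega$ be any bounded domain. Then there is a continuous $f$ crossing the principal eigenvalue such that $-k(s)s^{p-1}\le f(x,s)\le Cs^{p-1}$ and \eqref{P} has only the zero solution.
\end{Th}

Thus the growth $|f|\lesssim s^{p-1}(\log\log s)^\alpha$ is allowed on all bounded domains exactly when $\alpha\le p/N$. The growth $-s^{p-1}(\log s)^\alpha\lesssim f\lesssim s^{p-1}$ is allowed exactly when $\alpha\le p$, even on a ball.

Theorem \ref{main} contains \cite[Theorem 1.1]{CM}. Indeed, the hypotheses there give $f(x,0)=0$ and \Gone\ with constant $\ell$. Moreover $\lambda(\rho,\Omega)$ is attained, so it is positive if $\rho<\lambda_{1,p}$ a.e., and it is negative if $\rho>\lambda_{1,p}$ a.e. A new example is $f=a(x,s)s^{p-1}(\log\log(e+s))^{p/N}$, where $a$ is any bounded Carath\'eodory function with $a\ge1$ for $x$ in some ball.

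The coercive half of Theorem \ref{main} is a classical minimization argument; the new part is the other half, together with Theorem \ref{sharp}. Condition \eqref{LL} is optimal for the class of all bounded domains, while a particular domain may allow more (Remark \ref{smooth}). We do not describe all admissible pairs of different upper and lower gauges.

In Section 2 we show that almost optimal mountain pass paths can be placed below supersolutions of a special kind. Section 3 bounds these supersolutions, and this is where \eqref{LL} and \eqref{KO} enter. In Section 4 we prove that a nontrivial solution exists whenever zero is a local but not a global minimum of the energy, and we deduce Theorem \ref{main}. Section 5 ends with the proof of Theorem \ref{sharp}.

\medskip
\noindent{\bf Notation}

We put $Y:=W_0^{1,p}(\Omega)$ with the norm $\|u\|:=\|\nabla u\|_p$, where $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $p':=p/(p-1)$. The cone of nonnegative elements of $Y$ is $M$, and $[0,U]:=\{u\in M\mid u\le U\}$. We write $u\wedge v$ and $u\vee v$ for the minimum and the maximum, $u_+:=u\vee0$, and $|A|$ for the measure of $A$. We use the Faber--Krahn inequality in the form
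\begin{equation}\label{FK}
\|u\|_p\le C\,|\{u\ne0\}|^{1/N}\|u\|,\qquad u\in Y.
\end{equation}

\section{Mountain pass along increasing paths}

Throughout this section $k$ is a gauge, $h(s):=k(s)(1+s)^{p-1}$, and $g:\Omega\times\R\to\R$ is a {\em bounded} Carath\'eodory function. Let $G$ and $H$ be the primitives of $g$ and $h$ vanishing at $s=0$, and let
$$J(u):=\frac1p\|u\|^p-\int_\Omega G(x,u),\qquad u\in Y.$$
We assume that
\begin{itemize}
\item[$(\mathcal A_1)$] $g(x,s)=g(x,0)\ge0$ for $s\le0$, and $g(x,s)\ge-h(s)$ for $s\ge0$;
\item[$(\mathcal A_2)$] there is $\delta>0$ such that $J\ge0$ on $[0,\delta]$;
\item[$(\mathcal A_3)$] $J(\bar u)<0$ for some bounded $\bar u\in M$.
\end{itemize}
Since $g$ is bounded, $J$ is of class $C^1$, coercive, weakly lower semicontinuous, and satisfies the Palais--Smale condition. By $(\mathcal A_1)$, $J(u_+)\le J(u)$ and all critical points lie in $M$. We also have
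\begin{equation}\label{lat}
J(u\wedge v)+J(u\vee v)=J(u)+J(v).
\end{equation}
Let $\mathcal P$ be the set of continuous paths in $Y$ which start at $0$ and end in $\{J<0\}$. Put
$$c:=\inf_{\pi\in\mathcal P}\max_\pi J,\qquad c_0:=\max_{0\le t\le1}J(t\bar u)\ge c.$$
A bounded $U\in M$ is called {\em admissible} if
\begin{itemize}
\item[$(\mathcal U_1)$] $\int_\Omega\big(|\nabla U|^{p-2}\nabla U\cdot\nabla\psi+h(U)\psi\big)\ge0$ for all bounded $\psi\in M$;
\item[$(\mathcal U_2)$] $J\ge0$ on $[0,U]$;
\item[$(\mathcal U_3)$] some polygonal path in $[0,U]\cap\{J\le c_0+1\}$ joins $0$ to $U$.
\end{itemize}

\begin{Prop}\label{paths}
For every $\eta\in(0,1]$ there are an admissible $U$ and a path in $\mathcal P$ all of whose points $u$ satisfy $0\le u\le U+1$ and $J(u)\le c+\eta$.
\end{Prop}

The first step of the proof adapts the uncrossing argument of Bienstock and Seymour \cite{BS}; compare also the nested sweepouts of \cite{CL}.

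\begin{pf}
Fix $\eps>0$ with $\eps(1+|\Omega|\sup|g|)\le\eta$. By the convexity of $\|\cdot\|^p$,
\begin{equation}\label{seg}
\mbox{if $|u-v|\le\eps$ and $J(u),J(v)\le c+\eps$, then $J\le c+\eta$ on the segment from $u$ to $v$.}
\end{equation}

{\em Step 1: an increasing chain.} Take a path in $\mathcal P$ on which $J<c+\eps$. Pass to positive parts, approximate by a polygonal path with bounded vertices, and subdivide. This gives $n$ and numbers $b_i\le c+\eps$, with $b_n<0$, for which the set
$$\mathcal C:=\{(u_0,\dots,u_n)\in M^{n+1}\mid u_0=0,\ u_{i+1}\le u_i+\eps,\ J(u_i)\le b_i\mbox{ for all }i\}$$
is nonempty. It is weakly compact and consists of chains of bounded functions. Among the minimizers of $\sum_iJ(u_i)$ on $\mathcal C$ choose one with the least $\sum_i\int_\Omega u_i$.

Let $1\le i<n$. Replacing $u_{i+1}$ by $u_i\vee u_{i+1}$ preserves the pointwise constraints, so minimality gives $J(u_i\vee u_{i+1})\ge J(u_{i+1})$. Then $J(u_i\wedge u_{i+1})\le J(u_i)$ by \eqref{lat}. Replacing $u_i$ by $u_i\wedge u_{i+1}$ also preserves the pointwise constraints, so it produces another minimizer. The second minimality forces $u_i\le u_{i+1}$. Hence
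\begin{equation}\label{chain}
u_0=0,\qquad u_i\le u_{i+1}\le u_i+\eps,\qquad J(u_i)\le c+\eps,\qquad J(u_n)<0.
\end{equation}

{\em Step 2: a chain of supersolutions.} For bounded $u\in M$ let $\hat u$ minimize the strictly convex functional $E(w):=\frac1p\|w\|^p+\int_\Omega H(w)$ over $\{w\in Y\mid w\ge u\}$. Truncation shows that $\hat u\le\|u\|_\infty$, and $\hat u$ satisfies $(\mathcal U_1)$. Since $J(w)=E(w)-\int_\Omega(G(x,w)+H(w))$ and $G+H$ is nondecreasing in $s\ge0$, we have $J(\hat u)\le J(u)$.

If $u\le v+d$ with a constant $d\ge0$, then $\hat u\le\hat v+d$. Indeed, for $\psi:=(\hat u-\hat v-d)_+$ we have $\hat u-\psi\ge u$ and $\hat v+\psi\ge v$. The two variational inequalities give $\langle E'(\hat u)-E'(\hat v),\psi\rangle\le0$, and so $\psi=0$. Using this with $d=0$ and $d=\eps$, we may replace each $u_i$ by $\hat u_i$ and keep \eqref{chain}.

{\em Step 3: cutting the chain.} Let $m\ge1$ be the first index such that $J$ takes a negative value on $[0,u_m]$. Then $U:=u_{m-1}$ is admissible, by \eqref{seg}. Let $z$ minimize $J$ on $[0,u_m]$. For $i\le m$ we have $u_i\vee z\in[0,u_m]$, so \eqref{lat} gives $J(u_i\wedge z)\le J(u_i)$. The polygonal path with vertices $u_i\wedge z$, $0\le i\le m$, ends at $z$, where $J(z)<0$. It lies below $u_m\le U+1$, and \eqref{seg} applies to each of its segments.
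\end{pf}

\begin{Th}\label{abstract}
Suppose that $\|u\|\le R$ whenever $u\in M$, $J(u)\le c_0+1$ and $u\le U+1$ for some admissible $U$. Then $J$ has a critical point $u\in M\setminus\{0\}$ such that $u\le\delta$ or $\|u\|\le R$.
\end{Th}

We need two standard estimates of De Giorgi and Stampacchia type.

\begin{Lem}\label{sup}
Let $1\le q<p^*$, $B>0$, and let $u\in M$ satisfy
\begin{equation}\label{sub}
\|(u-t)_+\|^p\le B\int_\Omega(1+u)^{q-1}(u-t)_+\qquad\mbox{for all }t\ge0.
\end{equation}
{\em (i)} If $\|u\|\le R$, then $\|u\|_\infty\le C(\Omega,p,q,B,R)$.\\
{\em (ii)} If $q=1$, then $\|u\|_\infty\le C(N,p,B)\|u\|_1^{p'/(N+p')}$.
\end{Lem}
\begin{pf}
(i) We may assume $q\ge p$. Fix $r\in(q,p^*)$ and $t\ge1$, and put $t_n:=(2-2^{-n})t$, $y_n:=\|(u-t_n)_+\|_q^q$. On $\{u>t_{n+1}\}$ we have $1+u\le2^{n+3}(u-t_n)$. So \eqref{sub} and the H\"older and Sobolev inequalities give $y_{n+1}\le C^{n+1}y_n^{1-q/r+q/p}$. As $y_0\le Ct^{q-r}R^r$, we get $y_n\to0$ for $t$ large in terms of the data.

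(ii) Let $y(t):=\|(u-t)_+\|_1$. By \eqref{FK} and \eqref{sub}, $y(t)\le C|\{u>t\}|^{1+p'/N}=C(-y'(t))^{1+p'/N}$ a.e. Integration shows that $y(t)=0$ for $t\ge Cy(0)^{p'/(N+p')}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{abstract}]
We begin as in \cite{BN}. Suppose that there are $u_n\in M\setminus\{0\}$ with $J(u_n)\le0$ and $\|u_n\|_p\to0$. Let $v_n\ne0$ minimize $J$ on $[0,u_n]$; if the minimum is $0$, take $v_n=u_n$. Varying $v_n$ in the direction $-(v_n-t)_+$ gives \eqref{sub} with $q=1$. Hence $v_n\le\delta/2$ for large $n$. By $(\mathcal A_2)$ such a $v_n$ minimizes $J$ on $\{u\in Y\mid u\le\delta\}$, so it is a critical point.

Otherwise there is $r>0$ such that $J>0$ on $\{u\in M\mid0<\|u\|_p\le r\}$. The infimum of $J$ on $\{u\in M\mid\|u\|_p=r\}$ is attained, hence positive. The positive part of each path in $\mathcal P$ meets this set, so $c>0$. By the quantitative minimax principle \cite[Theorem 2.8]{Wi}, if $\eta<c/2$ and $J\le c+\eta$ on a path in $\mathcal P$, then within distance $2\sqrt\eta$ of the path there is $u$ with $|J(u)-c|\le2\eta$ and $\|J'(u)\|_{Y^*}\le8\sqrt\eta$. Apply this to the paths of Proposition \ref{paths} and let $\eta\to0$. The Palais--Smale condition gives a critical point with $J(u)=c$ and $\|u\|\le R$.
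\end{pf}

\section{A priori estimates for admissible supersolutions}

We keep the setting of Section 2 and suppose that $g$ satisfies \Gone\ or \Gtwo\ for $s\ge0$. In the first case we take $k:=\ell$. In the second, $\ell$ denotes a large constant. In both cases \eqref{KO} holds, since $\ell\ge1$, and for some $q\in(p,p^*)$
\begin{equation}\label{env}
-h(s)\le g(x,s)\le\ell(s)(1+s)^{p-1}\le C(1+s)^{q-1},\qquad s\ge0.
\end{equation}
The constants in this section depend only on $\Omega,p,q,k,\ell,\bar u,J(\bar u)$ and $c_0$. In particular, they do not depend on $\sup|g|$.

\begin{Prop}\label{bound}
There is $C$ such that $\|U\|_q\le C$ for every admissible $U$.
\end{Prop}

Below $U$ is admissible and $v:=\log(1+U)$. The first lemma is a weighted form of Moser's logarithmic estimate.

\begin{Lem}\label{log}
For every nonincreasing $\beta:[0,\infty)\to[0,1]$ and bounded $\phi\in M$,
$$\int_\Omega\beta(U)|\nabla v|^p\phi^p\le C_p\int_\Omega\beta(U)\big(|\nabla\phi|^p+k(U)\phi^p\big),$$
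where $C_p$ depends only on $p$.
\end{Lem}
\begin{pf}
Let $\Phi(s):=\int_s^\infty\beta(t)(1+t)^{-p}\dd t$. Then $(p-1)\Phi(s)\le\beta(s)(1+s)^{1-p}$, and $(\mathcal U_1)$ with $\psi=\Phi(U)\phi^p$ gives
$$(p-1)\int_\Omega\beta(U)|\nabla v|^p\phi^p\le\int_\Omega\beta(U)\big(p|\nabla v|^{p-1}\phi^{p-1}|\nabla\phi|+k(U)\phi^p\big).$$
Now apply Young's inequality.
\end{pf}

The next lemma uses \eqref{KO}. For $p=2$ the same kind of integral appears in Julin's Harnack inequality \cite{Ju}; see also \cite{SS}.

\begin{Lem}\label{tail}
$|\{U>t\}|\to0$ as $t\to\infty$, uniformly over admissible $U$.
\end{Lem}
\begin{pf}
By convexity and $(\mathcal U_1)$ with $\psi=(\bar u-U)_+$,
$$\frac1p\|\bar u\|^p-\frac1p\|U\wedge\bar u\|^p\ge\int_\Omega|\nabla U|^{p-2}\nabla U\cdot\nabla\psi\ge-C|\{U<\bar u\}|.$$
With $(\mathcal U_2)$ and \eqref{env} this gives $0\le J(U\wedge\bar u)\le J(\bar u)+C|\{U<\bar u\}|$. So, for a constant $m_0>0$,
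\begin{equation}\label{norm}
|\{U\le\|\bar u\|_\infty\}|\ge m_0.
\end{equation}
Put $\Theta(s):=\int_0^s(1+t)^{-1}k(t)^{-1/p}\dd t$. Let $\omega\Subset\Omega$ be a smooth domain with $|\Omega\setminus\omega|<m_0/2$. Lemma \ref{log} with $\beta=1/k$ and a cut-off function equal to $1$ on $\omega$ bounds $\nabla\Theta(U)$ in $L^p(\omega)$. By \eqref{norm} and Poincar\'e's inequality, $\int_\omega\Theta(U)^p\le C_\omega$. Hence
$$|\{U>t\}|\le|\Omega\setminus\omega|+C_\omega\Theta(t)^{-p}.$$
Here $\Theta(t)\to\infty$ by \eqref{KO}, and $|\Omega\setminus\omega|$ can be made arbitrarily small.
\end{pf}

\begin{pf}[Proof of Proposition \ref{bound}]
Assume first \Gtwo. Since $J(U)\le c_0+1$, inequality \eqref{FK} for $(U-t)_+$ gives
$$\|U\|^p\le C+C\int_\Omega U^p\le C(1+t^p)+C|\{U>t\}|^{p/N}\|U\|^p.$$
By Lemma \ref{tail} the last term can be absorbed for a fixed large $t$.

Now assume \Gone. We shall find a wide range of values of $v$ which is taken on a set of very small measure. Across this set we prove an estimate with an exponential weight, in the manner of Agmon \cite{Ag}. Fix $\gamma\in(0,1]$ and $K\ge3$ by
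\begin{equation}\label{gamma}
2^{p-1}(p^p+1)\gamma^pC_p\le\tfrac12,\qquad K:=1+2/\gamma .
\end{equation}

{\em Step 1: choice of the layer.} Put $\ell_j:=\ell(\exp(2K^{j+1}))$ and $S_j:=\{K^j/2<v<2K^{j+1}\}$. Each point lies in at most three of the sets $S_j$, so $\sum_j|S_j|\le3|\Omega|$. Condition \eqref{LL} means that $\sum_j\ell_j^{-N/p}=\infty$. The indices with $\ell_j>K^{jp}$ contribute a finite amount to this sum. Hence, given $\eps>0$ and $j_0$, there is $j_1$ independent of $U$ such that some $j\in[j_0,j_1]$ satisfies
\begin{equation}\label{layer}
\ell_j\le K^{jp}\qquad\mbox{and}\qquad\ell_j|S_j|^{p/N}\le\eps .
\end{equation}
The numbers $\eps$ and $j_0$ will be fixed later. The constants in Steps 2 and 3 do not depend on them or on $j$.

Put $a:=K^j$ and $b:=K^{j+1}$. Let $u$ be any point of the path in $(\mathcal U_3)$, and set
$$\chi:=e^{-\gamma(b-v)_+},\qquad\phi:=\chi u,\qquad Z:=\ell_j\int_{\{v<b\}}\phi^p,\qquad P:=\int_{\{v<b\}}|\nabla v|^p\phi^p .$$
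Lemma \ref{log}, with $\beta$ the characteristic function of an interval, and Poincar\'e's inequality give
\begin{equation}\label{hardy}
P\le C_p(\|\phi\|^p+Z),\qquad\int_{\{v<2b\}}|\nabla v|^p\phi^p\le C\ell_j\|\phi\|^p\le Ca^p\|\phi\|^p .
\end{equation}

{\em Step 2: estimate of $Z$.} On $\{v\le a\}$ we have $u\le e^a$ and $\chi\le e^{-2a}$, so $\ell_j\phi^p\le(ae^{-a})^p\le1$. Let $\zeta$ be piecewise linear, equal to $1$ on $[a,b]$ and to $0$ outside $(a/2,2b)$, with $0\le\zeta\le1$ and $|\zeta'|\le2/a$. By \eqref{hardy}, $\|\zeta(v)\phi\|\le C\|\phi\|$. The function $\zeta(v)\phi$ vanishes outside $S_j$. So \eqref{FK} and \eqref{layer} yield
\begin{equation}\label{Z}
Z\le|\Omega|+C\eps\|\phi\|^p .
\end{equation}

{\em Step 3: the weighted estimate.} The function $w:=(1-\chi^p)u$ lies in $[0,U]$. Hence $J(u)-J(w)\le c_0+1$ by $(\mathcal U_2)$ and $(\mathcal U_3)$. The gradient of $w$ is the convex combination
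$$\nabla w=(1-\chi^p)\nabla u+\chi^p\big(-p\gamma\,u\,\mathbf 1_{\{v<b\}}\nabla v\big),$$
so $\|w\|^p\le\int_\Omega(1-\chi^p)|\nabla u|^p+(p\gamma)^pP$. Together with \eqref{env} this gives
$$\int_\Omega\chi^p|\nabla u|^p\le p(c_0+1)+(p\gamma)^pP+pQ,\qquad Q:=\int_\Omega\ell(u)(1+u)^{p-1}u\chi^p .$$
Also $\|\phi\|^p\le2^{p-1}\big(\int_\Omega\chi^p|\nabla u|^p+\gamma^pP\big)$. By \eqref{hardy} and \eqref{gamma} we obtain $\|\phi\|^p\le C(1+Z+Q)$.

The integrand of $Q$ is bounded where $u\le1$. Where $u>1$, it is at most $2^{p-1}\ell_j\phi^p$ if $v<b$, and at most $C\phi^q$ if $v\ge b$, because $\chi=1$ there. Fix $r\in(q,p^*)$. The H\"older and Sobolev inequalities give
$$Q\le C\big(1+Z+|\{v\ge b\}|^{1-q/r}\|\phi\|^q\big).$$
Using \eqref{Z} and fixing $\eps$ small, we arrive at
\begin{equation}\label{gap}
\|\phi\|^p\le C_1+C_2|\{v\ge b\}|^{1-q/r}\|\phi\|^q .
\end{equation}

{\em Step 4: continuity along the path.} Since $b\ge K^{j_0}$, Lemma \ref{tail} allows us to fix $j_0$ so that $C_2|\{v\ge b\}|^{1-q/r}(2C_1)^{q/p}<C_1$. Then \eqref{gap} excludes the value $\|\phi\|^p=2C_1$. The weight $\chi$ does not depend on $u$, so $\|\chi u\|$ varies continuously along the polygonal path, starting from $0$. Therefore $\|\chi U\|^p<2C_1$. As $\chi\ge\exp(-\gamma K^{j_1+1})$, the norm $\|U\|_q$ is bounded.
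\end{pf}

\begin{Rem}\label{smooth}{\em
Let $p=2$, $N\ge2$, let $\partial\Omega$ be smooth and $k\equiv k_0$. If $\psi\in M$ solves $-\Delta\psi+k_0\psi=k_0$, then $U+\psi$ is the Green potential for $-\Delta+k_0$ of a positive measure $\nu$. Hopf's lemma and \eqref{norm} bound $\int\mathrm{dist}(x,\partial\Omega)\dd\nu$, hence also $\|U\|_r$ for $r<N/(N-1)$. If \eqref{env} holds with $\ell(s)=O(s^\sigma)$ and $\sigma<2/(N-1)$, then $\ell(U)$ is bounded in some $L^m$ with $m>N/2$, and the absorption argument used for \Gtwo\ applies. So in this case the method reaches the growth range of \cite{BT}.}
\end{Rem}

\section{Elliptic problems crossing the principal eigenvalue}

For bounded $u\in M$ let $I(u):=\frac1p\|u\|^p-\int_\Omega F(x,u)$. The preceding sections give a criterion which involves no limits of $f$ or $F$.

\begin{Th}\label{general}
Let $f(x,0)\ge0$ a.e.\ and let \Gone\ or \Gtwo\ hold. Suppose that $I\ge0$ on $[0,\delta]$ for some $\delta>0$, and that $I(\bar u)<0$ for some bounded $\bar u\in M$. Then \eqref{P} has a nontrivial bounded solution.
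\end{Th}
\begin{pf}
For $T\ge\max\{\delta,\|\bar u\|_\infty\}$ put
\begin{equation}\label{trunc}
g(x,s):=f(x,s_+\wedge T).
\end{equation}
This function is bounded and satisfies the same growth condition as $f$. Moreover $J=I$ on $[0,T]$. So $(\mathcal A_1)$--$(\mathcal A_3)$ hold, and $J(\bar u)$ and $c_0$ do not depend on $T$. If $U$ is admissible, $0\le u\le U+1$ and $J(u)\le c_0+1$, then
$$\|u\|^p\le p(c_0+1)+C\int_\Omega(2+U)^q\le R^p,$$
with $R$ independent of $T$ by Proposition \ref{bound}. Theorem \ref{abstract} gives a critical point $u\ne0$ with $u\le\delta$ or $\|u\|\le R$. By \eqref{env} and Lemma \ref{sup}(i), $\|u\|_\infty$ is bounded independently of $T$. For large $T$, therefore, $u$ solves \eqref{P}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
At the point where $f$ is above the principal eigenvalue, choose a nonnegative $\phi\in C_c^\infty(\omega)$ with $\int_\omega(|\nabla\phi|^p-\rho\phi^p)<0$. By Fatou's lemma $\limsup t^{-p}I(t\phi)<0$ as $t$ tends to this point. So $I(\bar u)<0$ for some bounded $\bar u\in M$.

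Let $s_*$ be the point where $f$ is below, and let $\rho$ now be the corresponding function. Since $\rho$ is bounded and $\lambda(\rho,\Omega)>0$, there is $\kappa>0$ with $\|u\|^p-\int_\Omega\rho|u|^p\ge2\kappa\|u\|^p$ on $Y$. Let $\rho_n(x):=\rho(x)\vee\sup_spF(x,s)/s^p$. The supremum is over $0<s\le1/n$ if $s_*=0$, and over $s\ge n$ if $s_*=\infty$. By dominated convergence $\rho_n\to\rho$ in every $L^r(\Omega)$, $r<\infty$. Hence, for a fixed large $n$,
\begin{equation}\label{coer}
\|u\|^p-\int_\Omega\rho_n|u|^p\ge\kappa\|u\|^p,\qquad u\in Y.
\end{equation}

If $s_*=0$, then $I\ge0$ on $[0,1/n]$ and Theorem \ref{general} applies.

If $s_*=\infty$, then \eqref{coer} gives $pI(u)\ge\kappa\|u\|^p-C$ for bounded $u\in M$. Take $g$ as in \eqref{trunc} with $T\ge\|\bar u\|_\infty$, and let $u\in M$ minimize $J$ on $\{w\in Y\mid w\le T\}$. Then $I(u)<0$, so $u\ne0$ and $\|u\|$ is bounded independently of $T$. Varying $u$ in the direction $-(u-t)_+$ gives \eqref{sub} with $B$ independent of $T$. By Lemma \ref{sup}(i), $\|u\|_\infty<T$ for large $T$, and then $u$ solves \eqref{P}.
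\end{pf}

\section{Elliptic problems with only the zero solution}

Let $N\ge2$. In both examples $f$ is built from an increasing family of functions $w_t$, and nontrivial solutions are excluded by the classical sweeping method.

\begin{Rem}\label{facts}{\em
Besides the weak comparison principle we use the following known facts.

(F1) {\em Harnack inequalities} \cite{Tr}. Let $V$ be locally bounded in a domain and let $u\ge0$ be a locally bounded solution with $|\Delta_pu|\le Vu^{p-1}$. Then $\max u\le C\min u$ on each compact subset, with $C$ independent of $u$. Also, if $u\ge0$ is $p$-superharmonic in $B(x,2r)$ and $u\ge1$ on a fixed proportion of $B(x,r)$, then $u\ge c>0$ in $B(x,r)$.

(F2) {\em Regularity and Hopf's lemma} \cite{Li,Va}. Bounded solutions with bounded right-hand side satisfy local $C^{1,\alpha}$ estimates, up to any smooth part of the boundary on which they vanish. If such a solution is positive and $p$-superharmonic, its gradient does not vanish on that part.

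(F3) {\em Carleson estimate} \cite{AKSZ}. Consider the positive $p$-harmonic functions in a ball which equal $1$ at the centre and vanish continuously on a given open part of the sphere. They are uniformly bounded near each compact subset of that part.}
\end{Rem}

The domain for Theorem \ref{sharp}(i) is a chain of rooms joined by thin corridors. The next lemma fits it into a bounded set.

\begin{Lem}\label{pack}
Let $(d_n)_{n\ge0}$ be positive and nonincreasing, with $\sum d_n^N<\infty$. There are closed cubes $Q_n$ with disjoint interiors and edge lengths $r_n\ge d_n$, forming a locally finite family in their bounded union, such that $r_{n+1}\in\{r_n,r_n/2\}$ and a face of $Q_{n+1}$ lies in a face of $Q_n$ and shares a vertex with it.
\end{Lem}
\begin{pf}
We may assume $d_0=1$. Let $m_j$ be the number of $n$ with $2^{-j-1}<d_n\le2^{-j}$. Over $[0,1]^{N-1}$ stack, for $j=0,1,\dots$, exactly $1+\lfloor m_j2^{-j(N-1)}\rfloor$ layers of cubes of edge $2^{-j}$. The total height is at most $\sum_j(2^{-j}+m_j2^{-jN})<\infty$. By induction on the dimension, each layer can be traversed through adjacent cubes, from any corner cube to some corner cube. Start the next layer above the final corner. There are at least $m_j$ cubes of edge $2^{-j}$, so $r_n\ge d_n$.
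\end{pf}

Given such cubes with centres $x_n$, a number $\theta\in(1,2]$ and a large $L$, put $L_n:=L\theta^n$. The $n$-th {\em room} is $B_n:=B(x_n,r_n/4)$. The $n$-th {\em corridor} is the open circular cylinder with axis $[x_n,x_{n+1}]$ and radius $r_n/L_n$. Up to similarity there are finitely many configurations of three consecutive cubes. So for large $L$ the $n$-th corridor lies well inside $Q_n\cup Q_{n+1}$, and different corridors meet only inside the rooms.

Let $\Omega$ be the union of the rooms and corridors, enlarged so as to smooth out the two edges of the $n$-th corridor within distance $r_n/L_n$ of them. Then $\Omega$ is a bounded domain, and $\Gamma:=\partial\Omega\cap\bigcup_nQ_n$ is smooth. Let $\Sigma_n$ be the cross-section of the $n$-th corridor midway between the two rooms. Let $\Omega_n$ be the component of $\Omega\setminus\Sigma_n$ containing $B_0$.

Put $D_n:=\overline{B(x_n,r_n/8)}$ and $\varphi_n(x):=(1-8|x-x_n|/r_n)_+$. A {\em source} is a bounded function $\mu\ge0$ with compact support in $\Omega$. We write $\cS\mu$ for the solution in $Y$ of $-\Delta_pw=\mu$. It is bounded.

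\begin{Lem}\label{rooms}
There are $c_*,C_*,L_*>0$, depending only on $N$ and $p$, such that the following hold for $L\ge L_*$, every source $\mu$ and $w=\cS\mu$.

{\em (i)} If $\mu\ge\alpha^{p-1}\varphi_n$ with $\alpha\ge0$, then $w\ge c_*\alpha r_n^{p'}$ on $D_n$ and $w\ge c_*\alpha r_n^{p'}e^{-C_*L_n}$ on $D_{n+1}$.

{\em (ii)} $\sup_{\Sigma_n}w\le e^{-c_*L_n}\sup_{\Omega_{n+1}}w$.

{\em (iii)} If $\tilde\mu\le\mu$ is a source and $\int_\Omega\tilde\mu<\int_\Omega\mu$, then $\cS\tilde\mu<w$ everywhere in $\Omega$.
\end{Lem}
\begin{pf}
(i) The first bound follows by comparison in $B_n$ and scaling. For the second, apply the weak Harnack inequality along a chain of $O(L_n)$ balls from $D_n$ to $D_{n+1}$.

(ii) Scale the corridor to radius $1$, with $\xi_1$ along its axis, and let
$$\psi(\xi):=\tfrac18\big(2+\xi_2-\tfrac14\xi_2^2\big)+\xi_1^2/A^2 .$$
In the corridor $\psi>0$ and $\partial_2\psi>0$. For a fixed large $A=A(p)$ we have
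$$|\nabla\psi|^{2-p}\Delta_p\psi\le2A^{-2}\max\{1,p-1\}-\tfrac1{16}\min\{1,p-1\}\le0 .$$
Also $\psi\ge1$ for $|\xi_1|=A$ and $\psi\le1/2$ for $\xi_1=0$. So the supremum of $w$ on a cross-section is at most half of its supremum on the piece of length $2A$ centred there. The straight part of the corridor has length comparable to $L_n$, and iteration gives (ii).

(iii) We use the boundary collar argument known from the strong comparison principles of \cite{GV,CTa}. To apply it we must cut $\Omega$ along a surface free of critical points of $w$.

Map $B_n$ by a similarity onto a fixed unit ball $B$, so that the axis of the $n$-th corridor leaves $B$ at $0\in\partial B$. Let $W_n$ be the transform of $w/w(x_n)$, extended by zero. Fix $d=d(N)>0$ such that, for large $n$, the transformed domain meets $B(0,2d)$ only in $B$ and in the outgoing corridor with its smoothed edge. For fixed $\varrho\in(0,d]$ and large $n$, the cap $T_\varrho:=\overline B\cap\partial B(0,\varrho)$ separates the domain. The part beyond the cap and the ball $B$ carry no source.

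By (F1) and (F3), $W_n\le C$ on $T_d$. By the maximum principle the same bound holds beyond $T_d$, in particular in $B(0,d)$. There $W_n$ is $p$-subharmonic, and it vanishes on a fixed proportion of each ball $B(0,\varrho)$ with $C/L_n\le\varrho\le d/2$. Apply the weak Harnack inequality to $\sup_{B(0,2\varrho)}W_n-W_n$ and iterate. This gives
$$W_n(\xi)\le C(|\xi|+1/L_n)^{\alpha}\quad\mbox{in }B(0,d),\mbox{ for some }\alpha>0.$$
By (F1) and (F2), a subsequence of $(W_n)$ converges in $B$ to a positive $p$-harmonic function $W$. The convergence is in $C^1$ on compact subsets of $(\overline B\cap B(0,d))\setminus\{0\}$. By the last estimate, $W$ vanishes continuously on $\partial B\cap B(0,d)$, including at $0$. So by (F2) it is $C^1$ up to the boundary near $0$, and $\nabla W(0)\ne0$. Fix $\varrho<d$ with $\nabla W\ne0$ on $T_\varrho$. Then $\nabla W_n\ne0$ on $T_\varrho$ for infinitely many $n$.

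For such a large $n$, let $\Omega'$ be the part of $\Omega$ before the cap. Its closure is a topological ball, it contains the support of $\mu$, and $\nabla w\ne0$ on all of $\partial\Omega'$, by the above and by (F2) on $\Gamma$. Choose a connected open collar $V\subset\Omega'$ with $\Omega'\setminus V$ compact, such that $\nabla w\ne0$ and $\mu=0$ in $V$. The function $z:=w-\cS\tilde\mu\ge0$ solves a linear, locally uniformly elliptic equation in divergence form in $V$. So either $z\equiv0$ or $z>0$ in $V$.

If $z\equiv0$ in $V$, test both equations with a function in $C_c^\infty(\Omega')$ equal to $1$ near $\Omega'\setminus V$. This gives $\int\tilde\mu=\int\mu$, which is excluded. Hence $z\ge\eps>0$ on the boundary of an open set $\Omega''$ with $\Omega'\setminus V\subset\Omega''\Subset\Omega'$. Comparing $w$ with $\cS\tilde\mu+\eps$ in $\Omega''$, we get $z>0$ in $\Omega'$. The sets $\Omega'$ exhaust $\Omega$.
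\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}(i)]
Replacing $\ell$ by $\ell\wedge\log(e+s)$ keeps the integral in \eqref{LL} finite, so we may assume that $\ell$ is subcritical. Note that $\ell(s)\to\infty$.

{\em Step 1: the domain.} Fix $\theta\in(1,2]$ with $c_*/(\theta-1)>C_*+3$, and define $d_n$ by
\begin{equation}\label{dn}
c_*^{1-p}d_n^{-p}=\tfrac12\ell(e^{\theta^n}).
\end{equation}
The failure of \eqref{LL} means that $\sum d_n^N<\infty$. Take the cubes from Lemma \ref{pack}. Since $r_n\ge2^{-n}r_0$, we can fix $L\ge\max\{L_*,1\}$ with $c_*r_n^{p'}\ge e^{-L_n}$ for all $n$. This determines $\Omega$.

{\em Step 2: the family $w_t$.} Let $a_n:=e^{(C_*+3)L_n}$. For $t\ge0$ put
$$\alpha_n(t):=a_n\big((t-n+1)_+\wedge1\big),\quad\mu_t:=\sum_{n\ge1}\alpha_n(t)^{p-1}\varphi_n,\quad\sigma:=a_0^{p-1}\varphi_0,\quad w_t:=\cS(\mu_t+\sigma).$$
Thus the source in the $n$-th room is switched on while $t$ runs through $[n-1,n]$. The function $w_t(x)$ is continuous in $(x,t)$, and it is strictly increasing in $t$ by Lemma \ref{rooms}(iii). By Lemma \ref{rooms}(i), for $n\ge1$ and $t\ge n-1$,
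\begin{equation}\label{low}
w_t\ge e^{2L_{n-1}}\ge e^{\theta^n}\qquad\mbox{and}\qquad w_t\ge c_*\alpha_n(t)r_n^{p'}\qquad\mbox{on }D_n .
\end{equation}

In contrast, the influence of the sources on the first room stays bounded. Fix $t$ and let $m_n:=\sup_{\Omega_n}\cS(\mu_t+2\sigma)$. This is a bounded sequence. In $\Omega_n$ the source is at most $2a_n^{p-1}$. Comparison with the torsion function of a ball containing $\Omega$ and Lemma \ref{rooms}(ii) give $m_n\le Ca_n+e^{-c_*L_n}m_{n+1}$. Iterating, we find for all $t$
\begin{equation}\label{up}
\max_{D_0}\cS(\mu_t+2\sigma)\le y_*:=C\sum_{n\ge0}\exp\Big((C_*+3)L_n-c_*\frac{L_n-L}{\theta-1}\Big),
\end{equation}
and $y_*<\infty$ by the choice of $\theta$.

{\em Step 3: the nonlinearity.} Put $f_1(x,s):=0$ for $x\notin\bigcup_{n\ge1}D_n$. For $x\in D_n$, $n\ge1$, put
$$f_1(x,s):=\left\{\begin{array}{ll}
0&\mbox{if }s\le w_{n-1}(x),\\
\mu_t(x)&\mbox{if }s=w_t(x),\ n-1\le t\le n,\\
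\mu_n(x)&\mbox{if }s\ge w_n(x).
\end{array}\right.$$
Then $f_1$ is continuous and nondecreasing in $s$, and $f_1(x,w_t(x))=\mu_t(x)$ for all $x$ and $t$. By \eqref{low} and \eqref{dn}, $f_1=0$ for $s\le1$ and $f_1\le\frac12\ell(s)s^{p-1}$. Moreover $f_1\le V(x)s^{p-1}$ with the locally bounded function $V:=\sum_na_n^{p-1}\varphi_n$.

By (F1) there is a continuous $s_1:\Omega\to[1,\infty)$ with the following property. If $u\ge0$ is bounded, $0\le-\Delta_pu\le(V+\Lambda)u^{p-1}$, and $u(x)>s_1(x)$ at some point, then $u\ge y_*$ on $D_0$. Increasing $s_1$, we may assume that $\ell(s_1)\ge2\Lambda$. The function
$$f(x,s):=f_1(x,s)+\Lambda(s-s_1(x))_+^{p-1}$$
has the stated bounds, monotonicity and limit.

{\em Step 4: nonexistence.} Let $u$ solve \eqref{P}. It is bounded by Lemma \ref{sup}, and hence continuous in $\Omega$. By \eqref{low}, $\nu:=f_1(\cdot,u)$ vanishes in all but finitely many rooms.

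Suppose that $u\le s_1$ everywhere, so that $u=\cS\nu$. Let $t\ge0$ be the least number with $\nu\le\mu_t$. Then $u\le\cS\mu_t<w_t$ by Lemma \ref{rooms}(iii). If $t>0$, then $u\le w_{t'}$ on the compact support of $\mu_t$ for some $t'<t$. This gives $\nu\le\mu_{t'}$, a contradiction. Thus $t=0$ and $u=0$.

Suppose instead that $u>s_1$ somewhere, so that $u\ge y_*$ on $D_0$. Let $t\ge0$ be the greatest number with $\nu\ge\mu_t$. By \eqref{up}, the function $(\cS(\mu_t+2\sigma)-u)_+$ vanishes on the support of $\sigma$. Testing both equations with it gives $u\ge\cS(\mu_t+2\sigma)$. So $u>w_t$ by Lemma \ref{rooms}(iii). Hence $u\ge w_{t'}$ on the support of $\mu_{t+1}$ for some $t'\in(t,t+1)$. This gives $\nu\ge\mu_{t'}$, again a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}(ii)]
Replace $k$ first by $k\wedge\log^{2p}(e+s)$ and then by $\int_0^1k((s-t)_+)\dd t$. The new gauge is smaller, subcritical and locally Lipschitz, and \eqref{KO} still fails. In this proof $h(s):=k(s)s^{p-1}$. We may assume that $\overline{B(0,5d)}\subset\Omega$ for some $d>0$.

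{\em Step 1: the Keller--Osserman bound} \cite{Ke,Os}. There is $C_0>0$ such that $u(x_0)\le C_0$ for each bounded $u\ge0$ with $\Delta_pu=h(u)$ in $B(x_0,d/2)$. We recall the proof. Let $\Psi$ be the strictly increasing solution of $(\Psi')^p=\frac{p'}N\int_a^\Psi h$ with $\Psi(0)=a>0$. Then $((\Psi')^{p-1})'=h(\Psi)/N$ is nondecreasing, and so $\Delta_p\Psi(|x-x_0|)\le h(\Psi)$. The function $\Psi$ blows up at a radius not exceeding $C\int_{a/2}^\infty s^{-1}k(s)^{-1/p}\dd s$. This is less than $d/2$ for large $a$, and then comparison gives $u(x_0)\le a=:C_0$.

{\em Step 2: a radial family.} Choose continuous radial functions $\varphi,b$ with values in $[0,1]$ as follows. The function $\varphi\not\equiv0$ vanishes outside $D:=\overline{B(0,d/2)}$. The function $b$ equals $1$ for $2d\le|x|\le3d$ and vanishes unless $d<|x|<4d$. For $t\ge0$ and $y>0$ let $w_{t,y}$ solve
$$-\Delta_pw+b\,h(w)=t^{p-1}\varphi\quad\mbox{in }B(0,5d),\qquad w=y\quad\mbox{on }\partial B(0,5d).$$
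This solution is unique, radial and positive. It is continuous in $t$ and nondecreasing in $t$ and $y$. In $B(0,d)$ it equals $t\zeta+\beta(t,y)$, where $\beta(t,y)>0$ is a constant and $\zeta\in W_0^{1,p}(B(0,d))$ solves $-\Delta_p\zeta=\varphi$.

We claim that $\beta$ is strictly increasing in $y$. Let $w,\tilde w$ correspond to the same $t$ and agree for $r=|x|\le r_0$, where $d\le r_0<5d$. For $r\ge r_0$ both satisfy
$$r^{N-1}|w'|^{p-2}w'=\Phi_0+\int_{r_0}^r\varrho^{N-1}b\,h(w)\dd\varrho$$
with the same constant $\Phi_0$. Let $\Delta(r):=\max_{[r_0,r]}|w-\tilde w|$. Since $h$ is positive and locally Lipschitz on $(0,\infty)$, the two right-hand sides differ by a factor $1+O(\Delta(r))$ for $r$ near $r_0$. This is true both for $\Phi_0\ne0$ and for $\Phi_0=0$. Hence $|w'-\tilde w'|\le C\Delta(r)$, and $w=\tilde w$ near $r_0$. So two solutions which agree in $B(0,d)$ agree up to $r=5d$. The claim follows.

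{\em Step 3: the nonlinearity.} Put $y_0:=C_0+1$. For $x\in D$ let $\tau(x,s)$ be the number $t$ with $w_{t,y_0}(x)=s$ if $s\ge\beta(0,y_0)$, and let $\tau(x,s):=0$ otherwise. Then $\tau$ is continuous and $\tau\le s/\min_D\zeta$. Take a continuous $\xi$ with values in $[0,1]$ and compact support in $\Omega\setminus\overline{B(0,5d)}$, equal to $1$ on a ball $\omega$. Fix a constant $\Lambda$ with $\lambda(\Lambda,\omega)<0$.

The set $\Omega\setminus\overline{B(0,4d)}$ is connected. By (F1) there is $s_1>0$ such that each bounded $u\ge0$ with $0\le-\Delta_pu\le\Lambda u^{p-1}$ in this set and $\max_{\mathrm{supp}\,\xi}u>s_1$ satisfies $u\ge y_0+1$ on $\partial B(0,5d)$. Define
$$f(x,s):=\varphi(x)\tau(x,s)^{p-1}-b(x)h(s)+\Lambda\xi(x)(s-s_1)_+^{p-1},$$
the first term being zero outside $D$. This function has the stated bounds. It is nonpositive for small $s$, and $f/s^{p-1}\to\Lambda$ uniformly on $\omega$. So it crosses the principal eigenvalue.

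{\em Step 4: nonexistence.} Let $u$ solve \eqref{P}. As before, it is bounded and continuous.

Suppose that $u\le s_1$ on the support of $\xi$. By Step 1, $u\le C_0$ for $|x|=5d/2$. Since $u$ is $p$-subharmonic outside $D$, the same bound holds for $|x|\ge5d/2$. With $t:=\max_D\tau(x,u(x))$, comparison gives $u\le w_{t,C_0}<w_{t,y_0}$ on $D$. By the definition of $\tau$ this forces $t=0$. Then $-\Delta_pu\le0$ in $\Omega$, and $u=0$.

Otherwise $u\ge y_0+1$ on $\partial B(0,5d)$. With $t:=\min_D\tau(x,u(x))$, comparison gives $u\ge w_{t,y_0+1}>w_{t,y_0}$ on $D$. Hence $\tau(x,u(x))>t$ on all of $D$, which is impossible.
\end{pf}

\end{document}
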